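# MINIMAX FUNCTION ESTIMATION ON MANIFOLDS WITHOUT DESIGN ASSUMPTIONS

Claude

*Autonomous unpublished manuscript*

Nonparametric regression is studied over Sobolev ellipsoids of order $s>d/2$ on a compact $d$-dimensional Riemannian manifold, where the regression function may be invariant under a group of isometries. For every design, the minimax risk is determined up to constants by local counts of the design points, and a weighted spline attains it. A necessary and sufficient condition is found for the ordinary spline, with its usual tuning, to attain the classical rate. For a design sampled from any probability measure, the limit of the normalized risk is computed exactly. If that measure has a density bounded below, one hierarchical estimator attains the limit without knowledge of the ellipsoid or the group. Such adaptation can be impossible without the extra hypothesis.

**1. Introduction.** This paper determines how well a function on a compact Riemannian manifold can be estimated from noisy values at scattered points. The starting point is Theorem 3.6 of Angers and Kim [1]. It states that the smoothing spline has risk of order $n^{-2s/(2s+d)}$, provided that the design locally satisfies the assumptions of Cox [7] and that $s>d(5d-2)/4$. Those authors expected that the smoothness requirement could be lowered. They also quoted the sharp lower bound of Pinsker [21] and Efromovich [9], and proposed a symmetry-adaptive Bayes estimator. Attainment of the sharp bound and the gain in risk from symmetry were left open.

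For regular designs, much is known. The rate for all $s>d/2$ goes back to Utreras [25] for quasi-uniform points in a Euclidean domain; for kernel methods with random design, see [12]. On an interval, with a regular design density, the exact constant is known to involve the integral of the reciprocal density; see [10, 13]. Asymptotic equivalence with white noise for $s>d/2$ is due to Reiß [22] for periodic functions with uniform design, and to Kroll [15] for spherical $t$-designs and uniform samples on spheres.

Less is known for irregular designs. Krieg and Sonnleitner [14] treat arbitrary points on manifolds without noise, and zeros of a univariate design density are treated in [2]. Pathak, Wainwright and Xiao [20] express the minimax risk of a general linear model, within a factor of four, as a supremum over prior covariance matrices. Closest to our first result is the work of Pathak, Ma and Wainwright [19], who introduced the integrated reciprocal mass of balls. Their upper bound concerns Hölder exponents at most one, and their lower bounds concern the worst design in a family; see also [27]. We show that the empirical version of their functional governs every individual design, for all $s>d/2$.

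As for symmetry, Tahmasebi and Jegelka [24] find the rate for a known group and uniform random design. Christie and Aston [6] adapt to an unknown group at the level of rates, over Hölder classes of given order. Subgroups of a finite group are recovered in finite-dimensional models in [23]. Since a finite group changes only the constant in the risk, adaptation to general groups calls for exact constants.

The paper is arranged as follows. Section 2 fixes notation. Section 3 gives the order of the minimax risk for every design and group, and settles when the spline of [1] attains the classical rate. Section 4 gives the exact constant for every design distribution. Section 5 deals with adaptation, and Section 6 with the sphere. Proofs are in Section 7, and the geometric facts they use are in the Appendix.

**2. Notation.** Let $\mathbb M$ be a smooth compact connected Riemannian manifold without boundary, of dimension $d\ge1$. Write $\rho$ for its distance, $b(x,r)$ for an open geodesic ball, $dx$ for the volume element normalized to mass one, and $\Delta\ge0$ for the Laplace–Beltrami operator. The norm and inner product of $\mathcal L^2(dx)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

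Let $\mathbb G$ be a closed, possibly trivial, subgroup of the isometry group $\mathbb I$. Put
$$\rho_{\mathbb G}(x,z)=\min_{g\in\mathbb G}\rho(gx,z),\qquad B(x,r)=\{z:\rho_{\mathbb G}(x,z)<r\},\qquad v(x,r)=\int_{B(x,r)}dz.$$
Let $\phi_0=1,\phi_1,\ldots$ be an orthonormal basis of the $\mathbb G$-invariant functions, with $\Delta\phi_k=\lambda_k\phi_k$ and $0=\lambda_0<\lambda_1\le\cdots$.

Throughout, $s>d/2$. Set
$$|u|_s=\|\Delta^{s/2}u\|,\qquad \|u\|_{(h)}^2=\|u\|^2+h^{2s}|u|_s^2 .$$
The space $H_s$ consists of the continuous $u$ with $|u|_s<\infty$, and $H_s^{\mathbb G}$ is its invariant subspace. For $M>0$ let $H_s^{\mathbb G}(M)=\{u\in H_s^{\mathbb G}:|u|_s^2\le M\}$.

We observe
$$y_i=f(x_i)+\varepsilon_i,\qquad i=1,\ldots,n,$$
with independent $N(0,\sigma^2)$ errors, $\sigma>0$. The design points need not be distinct. A random design is independent of the errors, and all risks are conditional on it. For an estimator $\hat f$, put
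$$R(\hat f)=\sup_{f\in H_s^{\mathbb G}(M)}\mathbb E\|\hat f-f\|^2,\qquad R_n=\inf_{\hat f}R(\hat f).$$
The letters $c,C$ denote positive constants that may change from line to line. We write $a_n\ll b_n$ if $a_n\le Cb_n$ for large $n$, and $a_n\asymp b_n$ if this holds in both directions. Also, $a_n\sim b_n$ means $a_n/b_n\to1$.

**3. Splines for arbitrary designs.** For $r>0$ define
$$m(x,r)=\#\{i:x_i\in B(x,r)\},\qquad U(r)=\int_{\mathbb M}\frac{dx}{m(x,r)}\in[1/n,\infty].$$
When $U(r)<\infty$, the weights
$$w_i=\int_{B(x_i,r)}\frac{dx}{m(x,r)}\tag{3.1}$$
sum to one. Write $\langle u,u'\rangle_w=\sum_iw_iu(x_i)u'(x_i)$, with seminorm $\|\cdot\|_w$, and use the same notation for vectors of responses.

3.1. *The order of the minimax risk.* The weighted spline $\hat f_r$ is the minimizer of $\|y-u\|_w^2+r^{2s}|u|_s^2$ over $u\in H_s^{\mathbb G}$.

THEOREM 3.1. *There are $c,C>0$, depending only on $\mathbb M$ and $s>d/2$, such that for all $n$, all designs, all closed subgroups $\mathbb G$ and all $M,\sigma>0$,*
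$$c\Psi\le R_n\le C\Psi,\qquad\text{where}\quad\Psi=\inf_{r>0}\{Mr^{2s}+\sigma^2U(r)\}.$$
*Moreover, $R(\hat f_r)\le C\{Mr^{2s}+\sigma^2U(r)\}$ whenever $U(r)<\infty$.*

REMARK 3.2. The range of $s$ cannot be enlarged. If $s\le d/2$, the smooth functions vanishing at all design points are dense in the Sobolev space. Approximating large constants by them shows that, for trivial $\mathbb G$, the minimax risk is infinite even over smooth $f$.

3.2. *The ordinary spline.* Let $\mathbb G$ be trivial, and let $f_\xi^n$ minimize $n^{-1}\sum_i(y_i-u(x_i))^2+\xi|u|_s^2$ over $H_s$.

THEOREM 3.3. *Let $s>d/2$, $h=n^{-1/(2s+d)}$ and $\xi\asymp h^{2s}$. For any sequence of designs, $R(f^n_\xi)\ll n^{-2s/(2s+d)}$ if and only if, for some constant $L$,*
$$\min_{x\in\mathbb M}m(x,Lh)\gg nh^d.\tag{3.2}$$

REMARK 3.4. The assumptions of [1] require the discrepancy in each chart, relative to a density bounded below, to be $o(h^{5d/2})$. They therefore imply (3.2). Theorem 3.3 also holds if a fixed number of eigenspaces is left unpenalized, as in the formulas of [1]; see Section 7.3.

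**4. Bayesian modeling and the exact constant.** Fix $\mathbb G$ with $q=\dim(\mathbb M/\mathbb G)\ge1$. The principal orbits have dimension $d-q$, and their union $\mathbb M_0$ is open and of full measure. On $\mathbb M_0$ define
$$\kappa(x)=\frac{\operatorname{vol}\mathbb M}{(2\sqrt\pi)^q\,\Gamma(1+q/2)\operatorname{vol}(\mathbb Gx)},$$
where the volume of a finite orbit is its cardinality. For trivial $\mathbb G$, this is the Weyl constant $\mathcal W$ of [1].

4.1. *The prior and the posterior.* Fix $h>0$, $\beta>0$ and $r$ with $U(r)<\infty$. Put $t_k=h\sqrt{\lambda_k}$ and $F(t)=(1-t^\beta)_+$. Model the regression function as $u=\sum_{t_k<1}\theta_k\phi_k$. Give $\theta_0$ a flat prior, and give the other coefficients independent $N(0,\tau^2(t_k^{-\beta}-1))$ priors, as in Pinsker's construction. Use the working likelihood $y_i\sim N(u(x_i),\tau^2/w_i)$. The posterior mean $\tilde f_{h,r,\beta}$ is then the minimizer of
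$$\|y-u\|_w^2+\sum_{t_k<1}\{F(t_k)^{-1}-1\}\theta_k^2 .\tag{4.1}$$

4.2. *Minimaxity.* For a Borel probability measure $P$ on $\mathbb M$, let $\bar P$ be its average over $\mathbb G$. Let $\bar p$ be the density, with respect to $dx$, of the absolutely continuous part of $\bar P$. Define
$$\mathcal W(P)=\int_{\mathbb M}\frac{\kappa(x)}{\bar p(x)}\,dx\in(0,\infty],\qquad \wp=\Big(\frac{s}{s+q}\Big)^{2s/(2s+q)}\Big(\frac{2s+q}{q}\Big)^{q/(2s+q)}.$$
When $\mathcal W(P)<\infty$, define $h_n$ by
$$h_n^{2s+q}=\frac{a_0\sigma^2\mathcal W(P)}{nM},\qquad a_0=\frac{sq}{(s+q)(2s+q)}.\tag{4.2}$$

THEOREM 4.1. *Let $s>d/2$, and let $x_1,x_2,\ldots$ be independent with an arbitrary common distribution $P$. Then almost surely*
$$\lim_{n\to\infty}n^{2s/(2s+q)}R_n=\wp\,M^{q/(2s+q)}\{\sigma^2\mathcal W(P)\}^{2s/(2s+q)}.\tag{4.3}$$
*If $\mathcal W(P)<\infty$, then almost surely $R(\tilde f_{h_n,r_n,s})\sim R_n$ for $r_n=h_n/\log n$.*

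Thus the rate $n^{-2s/(2s+q)}$ is attainable exactly when $\kappa/\bar p$ is integrable. No continuity or bound is required of $\bar p$, and the singular part of $\bar P$ makes no contribution. For trivial $\mathbb G$ and uniform $P$, (4.3) shows that the bound quoted in Theorem 3.4 of [1] is attained on every $\mathbb M$.

Theorem 4.1 will follow from a result for deterministic designs.

THEOREM 4.2. (i) *If $n^{-1}\sum_i\delta_{x_i}\to P$ weakly, then $\liminf n^{2s/(2s+q)}R_n$ is at least the right side of (4.3).*

(ii) *Let $\mathcal W(P)<\infty$ and $r_n=o(h_n)$. Suppose that, for some $\epsilon_n\to0$ and all large $n$,*
$$m(x,r_n)\ge(1-\epsilon_n)\,nP\{B(x,(1-\epsilon_n)r_n)\}\qquad\text{for all }x.\tag{4.4}$$
*Then $\limsup n^{2s/(2s+q)}R(\tilde f_{h_n,r_n,s})$ is at most the right side of (4.3).*

REMARK 4.3. By the Cauchy–Schwarz inequality, $\mathcal W(P)\ge(\int\sqrt\kappa\,dx)^2$, with equality when $\bar p\propto\sqrt\kappa$. Part (i), applied along weakly convergent subsequences, shows that this choice is asymptotically optimal among all designs. For general deterministic designs violating (4.4), we determine the order of $R_n$ but not its exact constant.

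**5. Adaptation by a second stage prior.** We now place a prior on the group, the exponent and the bandwidth. The construction combines noise splitting [17] with exponential weighting [16], and takes $\sigma$ to be known.

The group $\mathbb I$ is a compact Lie group, so its closed subgroups fall into countably many conjugacy classes [18]. Let $(\mathbb G_l,\beta_l)$, $l\ge1$, list all pairs consisting of a class representative and a positive rational. Put $\delta_n=\exp(-\log^2n)$. Choose a $\delta_n$-net $\Gamma_n$ of $\mathbb I$, for the metric $\sup_x\rho(gx,g'x)$, with $\log\#\Gamma_n\ll\log^2n$. Put $h_0=n^{-1/(d+1)}$.

With an auxiliary vector $\zeta\sim N(0,\sigma^2I_n)$, form the independent samples
$$y'=y+\zeta/\log n,\qquad y''=y-\zeta\log n.$$
Let $j=(l,g,h)$ range over $l\le n$, $g\in\Gamma_n$ and the multiples $h$ of $1/n$ in $[h_0,1]$. Let $\tilde f_j$ be the estimator $\tilde f_{h,h/\log n,\beta_l}$ for the group $g\mathbb G_lg^{-1}$, computed from $y'$.

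Let $w^0$ be the weights (3.1) for the trivial group and the radius $h_0/\log n$. A uniform prior on $j$ and a weighted likelihood for $y''$ give
$$\hat\pi_j\propto\exp\{-\|y''-\tilde f_j\|_{w^0}^2/T\},\qquad T=2\sigma^2(1+\log^2n)(\log n)\max_iw_i^0.$$
Define $f_{\rm hb}$ as the average over $\zeta$ of $\sum_j\hat\pi_j\tilde f_j$. Any estimator whose weights are undefined is set to zero.

THEOREM 5.1. *Let the design be sampled from $P$, where $P\ge p_0\,dx$ for some $p_0>0$. For every closed subgroup $\mathbb G$ with $q\ge1$, every $s>d/2$ and every $M>0$, almost surely $R(f_{\rm hb})\sim R_n$.*

The estimator $f_{\rm hb}$ uses no knowledge of $P$, $\mathbb G$, $s$ or $M$. One would like to assume only that $\mathcal W(P)<\infty$, as in Theorem 4.1. This is impossible, even at the level of rates.

PROPOSITION 5.2. *Let $\mathbb G$ be trivial and $s'>s>d/2$. There is a distribution $P$ with $\mathcal W(P)<\infty$ for which the following holds almost surely. Every estimator whose risk at $f=0$ is $\ll n^{-2s'/(2s'+d)}$ satisfies $\limsup n^{2s/(2s+d)}R(\hat f)=\infty$.*

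We do not identify the weakest condition on $P$ that permits adaptation.

**6. Application to the sphere.** On $S^2$ the results above hold for $s>1$, whereas [1] requires $s>4$.

EXAMPLE 6.1 (Zonal functions). Let $\mathbb G=SO(2)$, and let $\vartheta$ denote colatitude. Then $q=1$ and $\kappa=2/(\pi\sin\vartheta)$. If the colatitudes of the design have density $p_1$ on $(0,\pi)$, then
$$\mathcal W(P)=\frac1{2\pi}\int_0^\pi\frac{\sin\vartheta}{p_1(\vartheta)}\,d\vartheta ,$$
even if all the points lie on one meridian. The uniform design on $S^2$ gives $\mathcal W(P)=1$. It is not optimal, since $p_1\propto\sqrt{\sin\vartheta}$ gives approximately $0.914$.

EXAMPLE 6.2 (Finite groups). For finite $\mathbb G$ and uniform $P$, symmetry multiplies the risk by $(\#\mathbb G)^{-s/(s+1)}$ asymptotically. Theorem 5.1 realizes this gain when neither the group nor its axes are known.

**7. Proofs.** In Sections 7.1 and 7.2, all constants depend only on $\mathbb M$ and $s$.

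7.1. *Two lemmas.* The first lemma is an oscillation estimate of the kind used for Marcinkiewicz–Zygmund inequalities; compare [11]. Put $\omega_ru(x)=\sup_{z\in b(x,r)}|u(z)-u(x)|$.

LEMMA 7.1. *If $u\in H_s$ and $0<r\le h$, then $\|\omega_ru\|\le C(r/h)^{1/2}\|u\|_{(h)}$.*

PROOF. Suppose first that $u\ne0$ is a combination of eigenfunctions with $\Lambda/2<\sqrt\lambda\le\Lambda$. Then $\Lambda\ge c$. Fix an integer $\ell>d/2+1$ and put $e=\sum_{k=0}^\ell\Lambda^{-2k}|\nabla^ku|^2$. Elliptic regularity gives $\int e\le C\|u\|^2$. The Sobolev inequality in normal coordinates, rescaled by $\Lambda$, gives
$$u(z)^2+\Lambda^{-2}|\nabla u(z)|^2\le C\Lambda^d\int_{b(z,1/\Lambda)}e .$$
Hence $\omega_ru(x)^2\le C\min(1,r\Lambda)^2\Lambda^d\int_{b(x,r+1/\Lambda)}e$. Integrating in $x$ and using $r\le h$,
$$\|\omega_ru\|^2\le C\min(1,r\Lambda)^2(1+r\Lambda)^d\|u\|^2\le C\frac rh\max\{h\Lambda,(h\Lambda)^d\}\|u\|^2 .$$
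A general $u$ is a constant plus a uniformly convergent sum of such components, with $\Lambda=2^j$, $j\in\mathbb Z$. The triangle and Cauchy–Schwarz inequalities finish the proof, because $2s>d$ implies
$$\sup_{h>0}\sum_{j\in\mathbb Z}\frac{\max\{h2^j,(h2^j)^d\}}{1+(h2^j)^{2s}}<\infty.\qquad\square$$

LEMMA 7.2. *For $u\in H_s^{\mathbb G}$, $h>0$ and $x\in\mathbb M$,*
$$u(x)^2\le\frac{C\|u\|_{(h)}^2}{v(x,h)},\qquad\sum_{h^2\lambda_k<1}\phi_k(x)^2\le\frac C{v(x,h)}.\tag{7.1}$$
*Let also $U(r)<\infty$, $r\le h$ and $\eta=(r/h)^{1/2}$. For $u,u'\in H_s^{\mathbb G}$ and continuous $K\ge0$,*
$$\big|\|u\|_w-\|u\|\big|\le C\eta\|u\|_{(h)},\qquad|\langle u,u'\rangle_w-\langle u,u'\rangle|\le C\eta\|u\|_{(h)}\|u'\|_{(h)},\tag{7.2}$$
$$\sum_iw_i^2K(x_i)\le\int\frac{\sup_{z\in B(x,r)}v(z,r)K(z)}{m(x,r)}\,dx.\tag{7.3}$$

PROOF. By invariance, $|u(x)|\le|u(z)|+\omega_hu(z)$ for $z\in B(x,h)$. Square, integrate over $z\in B(x,h)$ and use Lemma 7.1. This gives the first bound in (7.1). The choice $u=\sum_{h^2\lambda_k<1}\phi_k(x)\phi_k$ gives the second.

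Draw $X$ from $dx$, and then draw $J$ uniformly from $\{i:x_i\in B(X,r)\}$. Then $J=i$ with probability $w_i$, and $|u(x_J)-u(X)|\le\omega_ru(X)$. So (7.2) follows from Lemma 7.1.

Finally, $w_i^2\le v(x_i,r)\int_{B(x_i,r)}m(x,r)^{-2}dx$. Multiply by $K(x_i)$ and sum to get (7.3). $\square$

7.2. *Proof of Theorem 3.1.* For the upper bound, put $\|u\|_*^2=\|u\|_w^2+r^{2s}|u|_s^2$. Apply (7.2) with $h$ a large fixed multiple of $r$, and absorb the term in $\|u\|$. This gives
$$\|u\|_{(r)}\le C\|u\|_*,\qquad u\in H_s^{\mathbb G}.\tag{7.4}$$
The reverse inequality also follows from (7.2). So the spline exists, is unique, and equals $\sum_iy_ia_i$, where $\langle a_i,u\rangle_*=w_iu(x_i)$ for all $u\in H_s^{\mathbb G}$.

The bias $e=\mathbb E\hat f_r-f$ satisfies $\langle e,u\rangle_*=-r^{2s}\langle\Delta^{s/2}f,\Delta^{s/2}u\rangle$. Hence $\|e\|^2\le C\|e\|_*^2\le CMr^{2s}$. By (7.1) and (7.4), $\|a_i\|^2\le C\|a_i\|_*^2\le Cw_i^2/v(x_i,r)$. By (7.3), the integrated variance $\sigma^2\sum_i\|a_i\|^2$ is at most $C\sigma^2U(r)$.

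For the lower bound, we claim that
$$R_n\ge c\min\{Mr^{2s},\sigma^2U(r)\}\qquad\text{for all }r>0.\tag{7.5}$$
Granting this, let $r_*=\inf\{r:\sigma^2U(r)\le Mr^{2s}\}$. Then $0<r_*<\infty$ and $\Psi\le2Mr_*^{2s}$. Letting $r\uparrow r_*$ in (7.5) gives $R_n\ge cMr_*^{2s}$, as required.

To prove (7.5), first take $r=9t\le r_0$, with $r_0$ a small constant. Let $\varphi\ge0$ be smooth, positive at $0$ and compactly supported in $(-1,1)$. Define the invariant function
$$\psi_z(x)=t^{-d}\int_{B(z,2t)}\varphi\{\rho(x,x')^2/t^2\}\,dx'.\tag{7.6}$$
It is supported in $B(z,3t)$, is at least $c$ on $B(z,t)$, and satisfies $|\nabla^k\psi_z|\le C_kt^{-k}$.

Let $\{z_j\}$ be a maximal set with mutual $\rho_{\mathbb G}$-distances at least $6t$. Put $v_j=v(z_j,t)$ and $m_j=m(z_j,3t)$. The sets $B(z_j,6t)$ cover $\mathbb M$, and $m(x,r)\ge m_j$ on the $j$th one. So (A.1) gives $U(r)\le C\sum_jv_j/m_j$.

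The $\psi_{z_j}$ have disjoint supports. For an integer $\ell\ge s/2$, Hölder's inequality gives
$$|u|_s\le\|u\|^{1-s/(2\ell)}\|\Delta^\ell u\|^{s/(2\ell)}.\tag{7.7}$$
Together with (A.1), this shows that $f=\sum_j\theta_j\psi_{z_j}$ satisfies $|f|_s^2\le C_1t^{-2s}\sum_j\theta_j^2v_j$. Choose $\alpha_j\ge0$ with $m_j\alpha_j^2\le\sigma^2$ and
$$\sum_j\alpha_j^2v_j=\min\Big\{Mt^{2s}/C_1,\ \sigma^2\sum_jv_j/m_j\Big\}.$$
Take $\theta_j=\pm\alpha_j$ with independent fair signs, so that $f\in H_s^{\mathbb G}(M)$. Changing one sign moves the mean of $y$ by at most $C\sigma$ in Euclidean norm. Any estimator of $\theta_j$ therefore has Bayes risk at least $c\alpha_j^2$. Projecting $\hat f$ onto the span of the $\psi_{z_j}$ gives $R_n\ge c\sum_j\alpha_j^2v_j$, which proves (7.5) for $r\le r_0$.

For $r_0<r\le1+\operatorname{diam}\mathbb M$, use the result for $r_0$ and the monotonicity of $U$. For larger $r$ we have $U(r)=1/n$, and the constant functions give $R_n\ge\sigma^2/n$. $\square$

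7.3. *Proof of Theorem 3.3.* Assume (3.2) and take $r=Lh$. Then $\max_iw_i\ll1/n$, so (7.4) gives
$$\|u\|_{(r)}^2\ll n^{-1}\sum_iu(x_i)^2+\xi|u|_s^2.\tag{7.8}$$
Repeat the upper bound of Section 7.2 with the norm on the right. The squared bias is $\ll\xi$, and $\|a_i\|^2\ll n^{-2}h^{-d}$. The risk is thus $\ll\xi+n^{-1}h^{-d}\ll h^{2s}$.

Conversely, suppose that $R(f^n_\xi)\ll h^{2s}$. Let $Sf$ be the spline fitted to noiseless values of $f$. By linearity, $\|Sf-f\|\ll h^s|f|_s$ uniformly in $f$. Take $f=\psi_z$ from (7.6), with $t=Lh$ and $z$ arbitrary. Then $\|f\|^2\asymp t^d$ and $|f|_s\le Ct^{-s}\|f\|$. So $\|Sf-f\|\le\|f\|/4$ for a large fixed $L$.

Let $\Pi$ project onto the eigenfunctions with $\sqrt\lambda<\epsilon/t$. For a small fixed $\epsilon$ and large $n$, (7.1) gives
$$\|\Pi f\|\le C(\epsilon/t)^{d/2}\int|f|\le\|f\|/4.$$
Hence $\|(I-\Pi)Sf\|\ge\|f\|/2$, and $|Sf|_s^2\gg t^{d-2s}$. Comparing $Sf$ with $u=0$ in the minimization yields
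$$h^d\ll\xi|Sf|_s^2\le n^{-1}\sum_if(x_i)^2\ll m(z,3Lh)/n,$$
uniformly in $z$. This is (3.2).

If finitely many eigenspaces are unpenalized, the right side of (7.8) loses at most $C\xi\|u\|^2$, which is absorbed on the left. The converse is unchanged, since it uses only the penalty of $(I-\Pi)Sf$. $\square$

7.4. *Proof of Theorem 4.2(ii).* Put
$$K_h(x)=\sum_kF(t_k)^2\phi_k(x)^2,\qquad a(\beta)=q\int_0^1F(t)^2t^{q-1}dt=\frac{2\beta^2}{(\beta+q)(2\beta+q)}.$$

LEMMA 7.3. *Let $\beta\ge s$ and $U(r)<\infty$. If $\eta=(r/h)^{1/2}\le c$, then $\|\tilde f_{h,r,\beta}\|\le C\|y\|_w$ and*
$$R(\tilde f_{h,r,\beta})\le(1+C\eta)\Big\{Mh^{2s}+\sigma^2\sum_iw_i^2K_h(x_i)\Big\}.$$

PROOF. Index vectors and matrices by $\{k:t_k<1\}$, and let $V$ be the span of these $\phi_k$. Put
$$\phi=(\phi_k),\qquad A=(\langle\phi_k,\phi_l\rangle_w),\qquad\mathsf F=\operatorname{diag}(F(t_k)),\qquad D=\mathsf F^{-1}-I\ge0.$$
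On $V$ we have $\|u\|_{(h)}^2\le2\|u\|^2$, so (7.2) gives $\|A-I\|_{\rm op}\le C\eta$. Hence $\|(A+D)^{-1}\|_{\rm op}\le2$, and
$$(A+D)^{-1}=Z\mathsf F,\qquad Z=I+(A+D)^{-1}(I-A),\qquad\|Z\|_{\rm op}\le1+C\eta.$$
The minimizer of (4.1) has coefficients $\tilde\theta=Z\mathsf F\sum_iw_iy_i\phi(x_i)$. This gives the first assertion. It also bounds the integrated variance by $(1+C\eta)\sigma^2\sum_iw_i^2K_h(x_i)$.

Write $f=f_1+f_2$, where $f_1\in V$ has coefficients $\theta$ and $f_2\perp V$. Put $\nu=(\langle f_2,\phi_k\rangle_w)$. Then
$$\mathbb E\tilde\theta-\theta=(A+D)^{-1}(\nu-D\theta)=Z\{\mathsf F\nu-(I-\mathsf F)\theta\}.$$
Here $|(I-\mathsf F)\theta|\le h^s|f_1|_s$ because $\beta\ge s$. Also $\|f_2\|\le h^s|f_2|_s$, and (7.2) gives $|\nu|\le C\eta h^s|f_2|_s$. The squared bias $|\mathbb E\tilde\theta-\theta|^2+\|f_2\|^2$ is therefore at most $(1+C\eta)Mh^{2s}$. $\square$

LEMMA 7.4. *Suppose that $\mathcal W(P)<\infty$, $h\to0$, $r=r_n=o(h)$ and (4.4) holds. Then*
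$$\limsup nh^q\sum_iw_i^2K_h(x_i)\le a(\beta)\mathcal W(P).$$

PROOF. Tubes are invariant sets, so the Cauchy–Schwarz inequality gives, for all $x$ and $t$,
$$P\{B(x,t)\}\ge\int_{B(x,t)}\bar p\ \ge\ v(x,t)^2\Big/\int_{B(x,t)}\bar p^{-1}.\tag{7.9}$$
Put $r'=(1-\epsilon_n)r$. Combining (7.3), (4.4), (7.9) and Fubini's theorem,
$$nh^q\sum_iw_i^2K_h(x_i)\le\frac1{1-\epsilon_n}\int\frac{J_n(z)}{\bar p(z)}\,dz,$$
where
$$J_n(z)=\int_{B(z,r')}\frac{\sup_{z'\in B(x,r)}v(z',r)\,h^qK_h(z')}{v(x,r')^2}\,dx.$$
For $z\in\mathbb M_0$, (A.3) and (A.4) give $J_n(z)\to a(\beta)\kappa(z)$. All points occurring in $J_n(z)$ lie in $B(z,2r)$. Hence (7.1), (A.1) and (A.2) give
$$J_n(z)\le Ch^q/v(z,h)\le C\kappa(z).$$
Dominated convergence applies. $\square$

Take $h=h_n$ and $\beta=s$, and note that $a(s)/a_0=2s/q$. The two lemmas bound the risk by $1+o(1)$ times
$$Mh_n^{2s}+\frac{\sigma^2a(s)\mathcal W(P)}{nh_n^q}=\frac{2s+q}qMh_n^{2s}.\tag{7.10}$$
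By (4.2), this equals $n^{-2s/(2s+q)}$ times the right side of (4.3). $\square$

7.5. *Proof of Theorem 4.2(i).* We multiply Pinsker's prior by a fixed function. Let $\chi\ne0$ be smooth, invariant and compactly supported in $\mathbb M_0$. Put
$$I_\chi=\int\chi^2\kappa\,dx,\qquad Q_\chi=\int\chi^4\kappa\,dP.$$
Fix $Q>Q_\chi$ and $0<M'<M$. Take $\beta=s$, and define $\tau$ and $h$ by
$$\tau^2=\frac{\sigma^2I_\chi}{nQ},\qquad h^{2s+q}=\frac{a_0\tau^2I_\chi}{M'}.$$
Let $f=\chi u$, where $u=\sum_{0<t_k<1}\theta_k\phi_k$ and the $\theta_k$ are independent $N(0,\tau_k^2)$ with $\tau_k^2=\tau^2(t_k^{-s}-1)$. Index vectors and matrices by these $k$, and put $S=\int\chi^2\phi\phi'\,dx$. We shall use
$$q\int_0^1t^sF(t)t^{q-1}dt=a_0,\qquad q\int_0^1F(t)t^{q-1}dt=a_0+a(s)=:a_1.$$

*The prior concentrates on the ellipsoid.* The commutator of $\Delta^\ell$ with $\chi$ is a differential operator of order $2\ell-1$. So $\|\Delta^\ell(\chi\phi_k)\|\le\lambda_k^\ell(\|\chi\phi_k\|+C\lambda_k^{-1/2})$. By (7.7), $|\chi\phi_k|_s^2\le\lambda_k^s(S_{kk}+C\lambda_k^{-1/2})$.

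By (A.6) there are $\ll h^{-q}$ indices, and $\sum_{0<t_k<1}\lambda_k^{-1/2}=o(h^{-q})$. Thus (A.4) gives
$$\mathbb E|f|_s^2\le\tau^2h^{-2s}\sum_kt_k^sF(t_k)(S_{kk}+C\lambda_k^{-1/2})\longrightarrow M'.$$
Also $\max_k\tau_k^2\lambda_k^s\ll h^q$, so $\mathbb E|u|_s^2\ll1$. Since $u$ has mean zero, $\|f\|+|f|_s\le C|u|_s$. Both $\|f\|$ and $|f|_s$ are therefore $Ch^{q/2}$-Lipschitz functions of the standard Gaussian vector $(\theta_k/\tau_k)$.

By Gaussian concentration, there is a constant $C_2$ such that the event $\{|f|_s^2\le M,\ \|f\|\le C_2\}$ fails with probability at most $2\exp(-ch^{-q})$. Project any estimator onto the $\mathcal L^2$ ball of radius $C_2$. This does not increase its loss on that event. The complement contributes $o(h^{2s})$ to the Bayes risk, by the Cauchy–Schwarz inequality. Hence $R_n$ is at least the Bayes risk of this prior, less $o(h^{2s})$.

*The Bayes risk.* The posterior precision matrix is
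$$X=\operatorname{diag}(\tau_k^{-2})+\sigma^{-2}\sum_i\chi(x_i)^2\phi(x_i)\phi(x_i)',$$
and the Bayes risk is $\operatorname{tr}(SX^{-1})$. With $\mathsf F=\operatorname{diag}(F(t_k))$, the Cauchy–Schwarz inequality for traces gives
$$\operatorname{tr}(SX^{-1})\ge\{\operatorname{tr}(S\mathsf F)\}^2/\operatorname{tr}(S\mathsf FX\mathsf F).$$
By (A.4), $\operatorname{tr}(S\mathsf F)\sim a_1I_\chi h^{-q}$. Writing $F_h(x,z)=\phi(x)'\mathsf F\phi(z)$, we have
$$\operatorname{tr}(S\mathsf FX\mathsf F)=\tau^{-2}\sum_kt_k^sF(t_k)S_{kk}+\sigma^{-2}\sum_i\chi(x_i)^2\int\chi(z)^2F_h(x_i,z)^2dz.$$
Apply (A.4), (A.5) and the weak convergence of the design; the omitted index $k=0$ is negligible. The last display equals
$$h^{-q}\{\tau^{-2}a_0I_\chi+\sigma^{-2}n\,a(s)Q_\chi+o(n)\}\le(1+o(1))\,\tau^{-2}a_1I_\chi h^{-q}.$$
It follows that
$$R_n\ge(1-o(1))\,a_1\tau^2I_\chi h^{-q}=(1-o(1))\frac{2s+q}qM'h^{2s}.$$
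This is (7.10), with $M'$ in place of $M$ and $I_\chi^2/Q$ in place of $\mathcal W(P)$.

*The choice of $\chi$.* It remains to show that $\sup_{\chi,Q}I_\chi^2/Q\ge\mathcal W(P)$. By invariance, $Q_\chi=\int\chi^4\kappa\,d\bar P$. Let $E\subset\mathbb M_0$ be compact and invariant, and let $\epsilon>0$. Put $\chi_*=1_E(\bar p+\epsilon)^{-1/2}$, redefined to be zero on a $dx$-null set carrying the singular part of $\bar P$. This is an invariant element of $\mathcal L^4(dx+\bar P)$.

Approximate $\chi_*$ in that space by smooth functions supported in a fixed compact invariant subset of $\mathbb M_0$. Average them over $\mathbb G$, which is a contraction. Along the resulting sequence,
$$I_\chi\to\int_E\frac\kappa{\bar p+\epsilon}\,dx,\qquad Q_\chi\to\int_E\frac{\kappa\bar p}{(\bar p+\epsilon)^2}\,dx\le\int_E\frac\kappa{\bar p+\epsilon}\,dx.$$
So the supremum is at least $\int_E\kappa/(\bar p+\epsilon)\,dx$. Let $\epsilon\downarrow0$, $E\uparrow\mathbb M_0$ and $M'\uparrow M$. $\square$

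7.6. *Proof of Theorem 4.1.* We need one probabilistic fact.

LEMMA 7.5. *Let the design be sampled from $P$. Suppose that the deterministic radii $r_n$ satisfy $r_n\ge n^{-C}$ and $\inf_xnP\{B(x,r_n/2)\}\ge n^c$ for large $n$. Then (4.4) holds almost surely, with $\epsilon_n=1/\log n$.*

PROOF. Take an $\epsilon_nr_n/2$-net of $\mathbb M$ with polynomially many points. If $z$ is the net point nearest to $x$, then
$$B(x,r_n)\supset B(z,(1-\epsilon_n/2)r_n)\supset B(x,(1-\epsilon_n)r_n).$$
By Chernoff's inequality, the count in the middle set is below $1-\epsilon_n$ times its mean with probability at most $\exp(-\epsilon_n^2n^c/2)$. A union bound and the Borel–Cantelli lemma finish the proof. $\square$

The empirical measure converges weakly to $P$ almost surely, so Theorem 4.2(i) gives the lower bound. Now let $\mathcal W(P)<\infty$. By (A.2) and (A.1), $1/\kappa\le Ct^{-q}v(x,t)$ on $B(x,t)\cap\mathbb M_0$ for $t\le1$. Hence $\int_{B(x,t)}\bar p^{-1}\le Ct^{-q}v(x,t)\mathcal W(P)$. Then (7.9) gives
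$$P\{B(x,t)\}\ge ct^qv(x,t)\ge ct^{q+d}.\tag{7.11}$$
For $r_n\asymp h_n/\log n$, we have $nr_n^{q+d}\asymp n^{(2s-d)/(2s+q)}(\log n)^{-q-d}$. The exponent of $n$ is positive because $s>d/2$. Lemma 7.5 and Theorem 4.2(ii) give the upper bound. $\square$

7.7. *Proof of Theorem 5.1.* Here $\bar p\ge p_0$, so $\mathcal W(P)<\infty$ by (A.6). Thus $R_n\asymp h_n^{2s}$ almost surely. Also $h_0=o(h_n)$, since $2s+q>d+1$. The bounds below are uniform over $f\in H_s^{\mathbb G}(M)$.

*A good candidate.* Fix a rational $\beta>s$. Choose $l$ and $g_0$ with $\beta_l=\beta$ and $\mathbb G=g_0\mathbb G_lg_0^{-1}$. Let $g\in\Gamma_n$ be nearest to $g_0$, and let $h$ be the grid point nearest to $h_n$. Put $j_*=(l,g,h)$, $r=h/\log n$ and $\gamma=gg_0^{-1}$. The isometry $\gamma$ moves every point by at most $\delta_n$.

We have $\tilde f_{j_*}=\hat f\circ\gamma^{-1}$, where $\hat f$ is the estimator $\tilde f_{h,r,\beta}$ for the group $\mathbb G$, the design $(\gamma^{-1}x_i)$ and the responses $y'$. The counts of this design at radius $r$ are at least $m(x,r-\delta_n)$. By (7.11) and Lemma 7.5, it satisfies (4.4) almost surely.

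Sobolev embedding gives $|f(x)-f(z)|\le C|f|_s\rho(x,z)^\alpha$ for some $\alpha>0$, and $\delta_n^\alpha=o(1/n)$. So $\|f\circ\gamma-f\|=o(1/n)$. By the first assertion of Lemma 7.3, replacing $f(x_i)$ with $f(\gamma^{-1}x_i)$ in the responses changes $\hat f$ by $o(1/n)$ in norm. The errors in $y'$ have variance $\sigma^2(1+o(1))$. Lemmas 7.3 and 7.4, with (7.10), now give
$$\mathbb E\|\tilde f_{j_*}-f\|^2\le(1+o(1))\frac{a(\beta)}{a(s)}R_n.\tag{7.12}$$

*Averaging.* Lemma 7.5 for the trivial group gives $\max_iw_i^0\ll1/n$ almost surely. If $N$ is the number of candidates, then $T\log N\ll n^{-1}\log^5n=o(R_n)$.

Let $\varepsilon''$ be the error vector of $y''$. Put
$$\ell_j=\|\tilde f_j-f\|_{w^0}^2,\qquad Z_j=2\langle\varepsilon'',\tilde f_j-f\rangle_{w^0}.$$
Then $\hat\pi_j\propto\exp\{-(\ell_j-Z_j)/T\}$. Since the entropy of $\hat\pi$ is at most $\log N$,
$$\sum_j\hat\pi_j(\ell_j-Z_j)\le\ell_{j_*}-Z_{j_*}+T\log N.$$
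Given $y'$, the variable $Z_j$ is centered Gaussian with variance at most $2T\ell_j/\log n$. Thus $\mathbb E\exp\{(Z_j-\ell_j/\log n)/T\}\le1$, and Jensen's inequality gives $\mathbb E\max_j(Z_j-\ell_j/\log n)\le T\log N$. Consequently,
$$(1-1/\log n)\,\mathbb E\sum_j\hat\pi_j\ell_j\le\mathbb E\ell_{j_*}+2T\log N.\tag{7.13}$$

*Comparison of losses.* Every $\tilde f_j$ is a combination of eigenfunctions with $h_0^2\lambda<1$. Splitting $f$ at this frequency gives $\|\tilde f_j-f\|_{(h_0)}\le C(\|\tilde f_j-f\|+h_0^s\sqrt M)$. By (7.2) for the trivial group,
$$\big|\sqrt{\ell_j}-\|\tilde f_j-f\|\big|\le C(\log n)^{-1/2}\big(\|\tilde f_j-f\|+h_0^s\sqrt M\big).$$
Since $h_0^{2s}=o(R_n)$, we may replace $\ell_j$ by $\|\tilde f_j-f\|^2$ in (7.13), at the cost of factors $1+o(1)$ and a term $o(R_n)$. Convexity of the loss and (7.12) give $\limsup R(f_{\rm hb})/R_n\le a(\beta)/a(s)$. Let $\beta\downarrow s$. $\square$

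7.8. *Proof of Proposition 5.2.* We use the two-point method of Brown and Low [4]. For $j\ge j_0$, with $j_0$ large, choose disjoint balls $b_j=b(z_j,3t_j)$ with $t_j=\exp(-4^j)$. Let $P$ have density $p=2^jt_j^d$ on $b_j$, and a positive constant density elsewhere. Then $\int p^{-1}\le C+C\sum_j2^{-j}<\infty$.

Let $f_j=ct_j^{s-d/2}\psi_{z_j}$, using (7.6) with $t=t_j$. For small $c$ we have $|f_j|_s^2\le M$ and $\|f_j\|^2\asymp t_j^{2s}$. Put $n_j=\lceil jt_j^{-(2s+d)}\rceil$. By Markov's inequality and the Borel–Cantelli lemma, almost surely at most $j^2n_jP(b_j)$ of the first $n_j$ points lie in $b_j$, for all large $j$. Hence
$$\sum_{i\le n_j}f_j(x_i)^2\ll j^32^j=o(\log n_j).$$

At sample size $n_j$, let $E_j=\{\|\hat f\|>\|f_j\|/2\}$. The assumed risk at zero gives $\Pr_0(E_j)\ll n_j^{-c}$. The Cauchy–Schwarz inequality for the likelihood ratio gives
$$\Pr\nolimits_{f_j}(E_j)^2\le\exp\Big\{\sigma^{-2}\sum_{i\le n_j}f_j(x_i)^2\Big\}\Pr\nolimits_0(E_j)\to0.$$
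So the risk at $f_j$ is $\gg t_j^{2s}\asymp(j/n_j)^{2s/(2s+d)}$. $\square$

## APPENDIX

We collect here the geometric facts used above. For the principal orbit theorem and the equivariant embedding theorem, see [3].

*Volumes of tubes.* With constants depending only on $\mathbb M$,
$$v(x,2t)\le Cv(x,t),\qquad v(x,t)\ge c\min(1,t^d).\tag{A.1}$$
Indeed, for $t\le1$ take a maximal $2t$-separated subset of $\mathbb Gx$, with $N$ points. The balls of radius $t$ about these points are disjoint, and those of radius $4t$ cover $B(x,2t)$. Hence $v(x,t)\ge cNt^d$ and $v(x,2t)\le CNt^d$. The case $t>1$ is then immediate.

From now on, constants may depend on $\mathbb G$. We have
$$v(x,t)\ge ct^q/\kappa(x),\qquad x\in\mathbb M_0,\ t\le1.\tag{A.2}$$
To see this, embed $\mathbb M$ smoothly and equivariantly in an orthogonal representation of $\mathbb G$. The embedding is bi-Lipschitz. Finitely many invariant polynomials separate the orbits, so the orbits are real algebraic sets of bounded degree. By Crofton's formula, such a set of dimension $k$ has $k$-volume at most $Ct^k$ in any ball of radius $t$ ([26], Chapter 5). With $N$ as above, this gives $\operatorname{vol}(\mathbb Gx)\le CNt^{d-q}$, and (A.2) follows.

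Over a compact subset of $\mathbb M_0$, the orbits form a smooth family with tubular neighborhoods of uniform radius. Uniformly on such a set, as $t\to0$,
$$v(x,t)\sim c_qt^q/\kappa(x),\tag{A.3}$$
where $c_q>0$ depends only on $q$.

*Spectral asymptotics.* Let $F$ be continuous and compactly supported on $[0,\infty)$. Put $F_h(x,z)=\sum_kF(h\sqrt{\lambda_k})\phi_k(x)\phi_k(z)$, and let $\chi$ be continuous and invariant. As $h\to0$, uniformly on compact subsets of $\mathbb M_0$,
$$h^qF_h(x,x)\to\kappa(x)\,q\int_0^\infty F(t)t^{q-1}dt,\tag{A.4}$$
$$h^q\int\chi(z)^2F_h(x,z)^2dz\to\chi(x)^2\kappa(x)\,q\int_0^\infty F(t)^2t^{q-1}dt.\tag{A.5}$$

These follow by Karamata's method. The kernel $H_t(x,z)=\sum_ke^{-t\lambda_k}\phi_k(x)\phi_k(z)$ is the average of the heat kernel $p_t(x,\cdot)$ over the orbit $\mathbb Gz$. Near the diagonal,
$$p_t(x,z)=\operatorname{vol}\mathbb M\,(4\pi t)^{-d/2}e^{-\rho(x,z)^2/(4t)}\{1+O(\rho(x,z)+t)\}+O(t),$$
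and away from it $p_t\to0$ uniformly as $t\to0$. This is the standard parametrix expansion. Laplace's method on the orbit gives $H_t(x,x)\sim\Gamma(1+q/2)\kappa(x)t^{-q/2}$, uniformly on compact subsets of $\mathbb M_0$. Also $H_t(x,z)\to0$ uniformly on $\{\rho_{\mathbb G}(x,z)\ge\delta\}$, for each $\delta>0$.

Given $\epsilon>0$, the Weierstrass theorem provides a finite sum with
$$\Big|F(t)-\sum_{j\ge1}c_je^{-jt^2}\Big|\le\epsilon e^{-t^2},\qquad t\ge0.$$
This proves (A.4). It also shows that $F_h(x,\cdot)-\sum_jc_jH_{jh^2}(x,\cdot)$ has squared norm at most $\epsilon^2H_{2h^2}(x,x)\le C\epsilon^2h^{-q}$. Hence $\int_{\rho_{\mathbb G}(x,z)\ge\delta}F_h(x,z)^2dz=o(h^{-q})$. Now (A.5) follows from the continuity of $\chi$ and from (A.4) applied to $F^2$.

Finally, the equivariant Weyl law of Brüning and Heintze [5] and Donnelly [8] states that
$$\int\kappa\,dx<\infty,\qquad\#\{k:\lambda_k\le\lambda\}\sim\lambda^{q/2}\int\kappa\,dx\quad\text{as }\lambda\to\infty.\tag{A.6}$$
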